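\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}

\title[Non-vanishing correlations from the twisted cubic]{Non-vanishing multiple correlations\\ from the twisted cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shalom recently disproved a conjecture of Frantzikinakis and Kuca by finding an ergodic nilsystem on the free $3$-step nilpotent Lie group on four generators, and three bounded functions of zero $U^3$-seminorm, whose correlation along $0,n,2n$ does not tend to zero. We give a short proof of this theorem that needs no computer algebra. The translation is $\exp(te_1+t^2e_2+t^3e_3+t^4e_4)$, where $t$ is any Liouville number. The functions have modulus one, and their correlation tends to $1$ along an explicit sequence. The proof combines a $3\times3$ determinant with a commutator identity. In an appendix, the same method shows that the conjecture fails for every pattern with at least three terms, even if the degree of the seminorm is raised arbitrarily.
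\end{abstract}

\keywords{Nilsystems, multiple correlations, Host--Kra seminorms, twisted cubic, Liouville numbers.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Furstenberg's proof of Szemer\'edi's theorem \cite{Fu} turned questions about arithmetic progressions into questions about the \emph{multiple correlation sequences}
\[
a(n)=\int_X f_0\cdot T^nf_1\cdots T^{\ell n}f_\ell\,d\mu
\]
of bounded functions on a measure-preserving system $(X,\mu,T)$. By the work of Host and Kra \cite{HK05} and of Ziegler \cite{Zi}, the study of their averages reduces to the following class of systems.

\begin{definition}[Nilsystem]
Let $G$ be a nilpotent Lie group with lower central series $G=G_1\supseteq G_2\supseteq\cdots$, and let $\Gamma\le G$ be a lattice, that is, a discrete co-compact subgroup. A \emph{nilsystem} $(G/\Gamma,\mu,R_\alpha)$ consists of the space $G/\Gamma$, its $G$-invariant probability measure $\mu$, and a translation $R_\alpha x=\alpha x$ with $\alpha\in G$. It is \emph{$s$-step} if $G_{s+1}$ is trivial.
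\end{definition}

We write $\|\cdot\|_{U^s}$ for the Host--Kra seminorms \cite{HK05}. Bergelson, Host and Kra \cite{BHK} showed that, in an ergodic system, $a(n)$ tends to zero in density once one of the functions has zero $U^{\ell+1}$-seminorm. Frantzikinakis and Kuca proposed that on a nilsystem no exceptional set of times is needed.

\begin{conjecture}[Frantzikinakis--Kuca {\cite[Conjecture 4]{FK}}]\label{conj}
Consider an ergodic nilsystem $(G/\Gamma,\mu,R_\alpha)$, distinct non-zero integers $k_1,\dots,k_\ell$, and $f_0,\dots,f_\ell\in L^\infty(\mu)$. If some $f_j$ has zero $U^{\ell+1}$-seminorm, then
\[
\int_{G/\Gamma}f_0(x)f_1(\alpha^{k_1n}x)\cdots f_\ell(\alpha^{k_\ell n}x)\,d\mu(x)\longrightarrow0\qquad(n\to\infty).
\]
\end{conjecture}

This is true for $\ell=1$; see \cite{ARS} and \cite[Theorem 3.7]{FK}. Shalom \cite{Sh1} disproved it for $\ell=2$ and $(k_1,k_2)=(1,2)$, and later proved a structure theorem that takes its place \cite{Sh2}. His counterexample is the only earlier one known to us. It is verified by evaluating the correlation in $30$ Mal'cev coordinates, with the help of symbolic computation, and then building $\alpha$ from continued fractions and a Cantor scheme. We give a short proof of his theorem in the following explicit form.

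\begin{theorem}[Main result]\label{main}
Let $G$ be the free $3$-step nilpotent Lie group on four generators, and let $e_1,\dots,e_4$ be the generators of its Lie algebra. There are a lattice $\Gamma\le G$ and measurable functions $f_0,f_1,f_2\colon G/\Gamma\to S^1$ with the following property. If $t$ is a Liouville number and
\[
\alpha=\exp(te_1+t^2e_2+t^3e_3+t^4e_4),
\]
then $(G/\Gamma,\mu,R_\alpha)$ is ergodic, $\|f_j\|_{U^3}=0$ for $j=0,1,2$, and
\[
a(n)=\int_{G/\Gamma}f_0(x)f_1(\alpha^nx)f_2(\alpha^{2n}x)\,d\mu(x)
\]
satisfies $a(n_r)\to1$ along some sequence $n_r\to\infty$. In particular, Conjecture~\ref{conj} fails for $\ell=2$ and $(k_1,k_2)=(1,2)$.
\end{theorem}

The main theorem of \cite{Sh1} asserts that $|a(n_r)|\to L$ for some $L>0$. Here $L=1$, the largest value possible for functions bounded by $1$.

\subsection*{Overview of the proof}
The space $G/\Gamma$ is a bundle of tori over $\R^4/\Z^4$. A linear functional $\eta$ on the top layer of the Lie algebra gives a function $f$ that is a character on each fibre, and we take $(f_0,f_1,f_2)=(f,f^{-2},f)$. A lattice element $\gamma$ maps each fibre to itself. This makes it easy to see that
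\[
f(x)\,f(\gamma x)^{-2}f(\gamma^2x)=1\quad\text{for all $x$,}\qquad\text{provided that }\eta\circ\ad_\gamma^2=0.
\]
We choose $\eta\ne0$ so that the proviso holds whenever the four coordinates of $\gamma$ form a geometric progression. Since $t$ is a Liouville number, suitable powers of $\alpha$ are extremely close to such lattice elements, and the correlation at those times is close to $1$.

\begin{remark}[Relation to earlier work]
Several ideas come from \cite{Sh1}: the group $G$, the use of characters in the coordinates of a fundamental domain, the frequencies $(\eta,-2\eta,\eta)$, and the search for a transcendental $\alpha$ with $\eta\circ\ad_\alpha^2=0$. No result of that paper is used. The family of solutions $\alpha$ considered there satisfies $\alpha_2/\alpha_1=\sqrt{3/2}$, so it has no rational points. The new steps are to choose $\eta$ so that the solutions include a rational curve, the twisted cubic, and to compute the correlation only at lattice elements.

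Our $\eta$ comes from a classical linear relation among the three quadrics that define the twisted cubic; the curve plays a similar role in the classification of degree one distributions on $\mathbb P^3$ \cite{CCJ}. Passing from rational parameters to Liouville ones is a familiar device in dynamics, as in \cite{AK}.
\end{remark}

We need two standard facts about nilsystems, both of which are also used in \cite{Sh1}.

\begin{theorem}[Standard facts]\label{facts}
Let $(G/\Gamma,\mu,R_\alpha)$ be a nilsystem with $G$ connected and simply connected.
\begin{enumerate}
\item[(i)] \textup{(Green; see \cite{AGH,HK18}.)} The system is ergodic if and only if the induced rotation of the torus $G/G_2\Gamma$ is ergodic.
\item[(ii)] \textup{(See \cite{HK05,HK18}.)} If the system is ergodic and $s\ge2$, then its Host--Kra factor $Z_{s-1}$ is $G/G_s\Gamma$. That is, $h\in L^\infty(\mu)$ has $\|h\|_{U^s}=0$ if and only if $h$ is orthogonal to all $G_s$-invariant functions in $L^2(\mu)$.
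\end{enumerate}
\end{theorem}

\section{Constructing the nilmanifold and the functions}\label{construction}

\subsection{The group and the lattice}
Let $V_1=\R^4$, with standard basis $e_1,\dots,e_4$. We use the usual model of the free $3$-step nilpotent Lie algebra \cite{Re}:
\[
\f=V_1\oplus V_2\oplus V_3,\qquad V_2=[V_1,V_1]\subseteq V_1^{\otimes2},\qquad V_3=[V_1,V_2]\subseteq V_1^{\otimes3}.
\]
Here $[A,B]=A\otimes B-B\otimes A$, and tensors of degree greater than $3$ are set to zero. We write $A^{(i)}$ for the component of $A$ in the layer $V_i$. Through the exponential map we identify $G$ with $\f$, so that the product is
\begin{equation}\label{bch}
A*B=A+B+\tfrac12[A,B]+\tfrac1{12}[A-B,[A,B]].
\end{equation}
Powers in $G$ are given by $A^n=nA$, and conjugation by
\begin{equation}\label{Ad}
A*B*A^{-1}=B+[A,B]+\tfrac12[A,[A,B]].
\end{equation}
The subgroup $G_3=V_3$ is central, and on $G_2=V_2\oplus V_3$ the product is ordinary addition.

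Let $\Lambda_1=\Z^4$, and let $\Lambda_2$ and $\Lambda_3$ be the integer spans of $[\Lambda_1,\Lambda_1]$ and $[\Lambda_1,\Lambda_2]$. Each $\Lambda_i$ spans $V_i$ and consists of integer tensors, so it is a lattice in $V_i$. Put
\[
\Gamma=\Lambda_1\oplus\tfrac12\Lambda_2\oplus\tfrac1{12}\Lambda_3,\qquad\Gamma_2=\Gamma\cap G_2.
\]
For $A,B\in\Gamma$ we have $[A,B]\in\Lambda_2\oplus\frac12\Lambda_3$ and $[A-B,[A,B]]\in\Lambda_3$. By \eqref{bch}, $\Gamma$ is therefore a discrete subgroup of $G$. Note that $G/G_2\Gamma=\R^4/\Z^4$ and that $G_2/\Gamma_2$ is a torus.

\begin{lemma}[Base and fibre]\label{coordinates}
Every $x\in G/\Gamma$ can be written as $x=(u*y)\Gamma$ with $u\in[0,1)^4\subseteq V_1$ and $y\in G_2$. The point $x$ determines $u$ and $y+\Gamma_2$, and both depend measurably on $x$. Moreover, $G/\Gamma$ is compact.
\end{lemma}

\begin{proof}
Given $x=g\Gamma$, write $g^{(1)}=u+b$ with $u\in[0,1)^4$ and $b\in\Z^4\subseteq\Gamma$, and take $y=u^{-1}*g*b^{-1}\in G_2$. These are Borel functions of $g$. In any such representation, the image of $x$ in $\R^4/\Z^4$ determines $u$, and then $y\Gamma=u^{-1}x$ determines $y$ modulo $\Gamma_2$. Finally, $G/\Gamma$ is a continuous image of $[0,1]^4\times G_2/\Gamma_2$.
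\end{proof}

\subsection{Choosing the frequency}
For $v\in\R^4$ put $v^-=(v_1,v_2,v_3)$ and $v^+=(v_2,v_3,v_4)$. Define a linear functional $\eta$ on $V_1^{\otimes3}$ by
\[
\eta(u\otimes v\otimes w)=\det(u^+,v^-,w^-).
\]
It takes integer values on integer tensors, and hence on $\Lambda_3$. For $\tau\in\R$ put
\[
\omega(\tau)=(\tau,\tau^2,\tau^3,\tau^4)\in V_1.
\]

\begin{lemma}[Vanishing on the twisted cubic]\label{cubic}
The functional $\eta$ is not identically zero on $V_3$. If $v$ is a scalar multiple of some $\omega(\tau)$, then $\eta([v,[v,w]])=0$ for every $w\in V_1$.
\end{lemma}

\begin{proof}
For $v,w\in V_1$ we have $[v,[v,w]]=v\otimes v\otimes w-2\,v\otimes w\otimes v+w\otimes v\otimes v$. Since the determinant is alternating,
\[
\eta([v,[v,w]])=3\det(v^+,v^-,w^-).
\]
This equals $3$ for $v=e_2$ and $w=e_3$. If $v$ is a multiple of $\omega(\tau)$, then $v^+=\tau v^-$ and the determinant is zero.
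\end{proof}

\subsection{Defining the functions}
The formula $\chi(y)=e^{24\pi i\,\eta(y^{(3)})}$ defines a character of $G_2$ that is trivial on $\Gamma_2$. By Lemma~\ref{coordinates}, we obtain a measurable function $f\colon G/\Gamma\to S^1$ by setting
\begin{equation}\label{deff}
f\bigl((u*y)\Gamma\bigr)=\chi(y)\qquad(u\in[0,1)^4,\ y\in G_2).
\end{equation}
Our three functions are
\[
f_0=f,\qquad f_1=f^{-2}=\bar f^{\,2},\qquad f_2=f.
\]

\begin{lemma}[Orthogonality]\label{orthogonal}
For each integer $m\ne0$, the function $f^m$ is orthogonal to every $G_3$-invariant $h\in L^2(\mu)$.
\end{lemma}

\begin{proof}
Since $\eta$ is non-zero on $V_3$, there is $z\in G_3$ with $\chi(z)^m=-1$. As $z$ is central, \eqref{deff} gives $f^m(zx)=-f^m(x)$. The substitution $x\mapsto zx$ now shows that $\int f^m\bar h\,d\mu$ equals its own negative.
\end{proof}

\section{Translating by a lattice element}

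\begin{lemma}[The second difference]\label{difference}
If $\gamma\in\Z^4\subseteq\Gamma$ is a scalar multiple of some $\omega(\tau)$, then
\[
f(x)\,f(\gamma x)^{-2}f(\gamma^2x)=1\qquad\text{for every }x\in G/\Gamma.
\]
\end{lemma}

\begin{proof}
Write $x=g\Gamma$ with $g=u*y$ as in Lemma~\ref{coordinates}. Consider the elements
\[
c=g^{-1}*\gamma*g*\gamma^{-1},\qquad c'=\gamma*c*\gamma^{-1}
\]
of $G_2$. By their definition,
\[
\gamma*g=g*c*\gamma,\qquad\gamma^2*g=g*c*c'*\gamma^2.
\]
Since $\gamma\in\Gamma$, the points $x$, $\gamma x$, $\gamma^2x$ all have base coordinate $u$, and their fibre coordinates are $y$, $y+c$, $y+c+c'$. Hence
\[
f(x)\,f(\gamma x)^{-2}f(\gamma^2x)=\chi\bigl(y-2(y+c)+(y+c+c')\bigr)=\chi(c'-c).
\]
By \eqref{Ad} and \eqref{bch} we have $c\equiv[\gamma,u]$ modulo $V_3$. Applying \eqref{Ad} again gives
\[
c'-c=[\gamma,c]=[\gamma,[\gamma,u]],
\]
and $\chi$ equals $1$ on this element by Lemma~\ref{cubic}.
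\end{proof}

\section{Choosing the rotation and concluding the proof}\label{conclusion}

An irrational number $t$ is a \emph{Liouville number} if there are fractions $p_r/q_r$ with $q_r\to\infty$ and $|t-p_r/q_r|\le q_r^{-r}$. An example is $t=\sum_{j\ge1}10^{-j!}$, with $q_r=10^{r!}$. By Liouville's theorem, all such numbers are transcendental.

\begin{proof}[Proof of Theorem~\ref{main}]
In our model of $G$ we have $\alpha=\omega(t)$. The numbers $1,t,t^2,t^3,t^4$ are linearly independent over $\Q$, so $R_\alpha$ is ergodic by Theorem~\ref{facts}(i). Lemma~\ref{orthogonal} and Theorem~\ref{facts}(ii) give $\|f_j\|_{U^3}=0$ for $j=0,1,2$.

Put
\[
n_r=q_r^4,\qquad\gamma_r=n_r\,\omega(p_r/q_r)\in\Z^4,\qquad\delta_r=n_r\alpha-\gamma_r.
\]
Then $|\gamma_r|=O(q_r^4)$ and $|\delta_r|=O(q_r^{4-r})$. For $j=1,2$ we can write $\alpha^{jn_r}=\varepsilon_{j,r}*\gamma_r^j$, where
\[
\varepsilon_{j,r}=(j\gamma_r+j\delta_r)*(-j\gamma_r).
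\]
The map $(A,D)\mapsto(A+D)*(-A)$ is a polynomial of degree at most $3$ that vanishes when $D=0$. Therefore $|\varepsilon_{j,r}|=O(q_r^{8}|\delta_r|)=O(q_r^{12-r})\to0$.

By Lemma~\ref{difference}, $f_0(x)f_1(\gamma_rx)f_2(\gamma_r^2x)=1$ for every $x$. Since $|f_j|=1$ and $\mu$ is invariant under $\gamma_r$, it follows that
\[
|a(n_r)-1|\le\sum_{j=1}^2\int\bigl|f_j(\alpha^{jn_r}x)-f_j(\gamma_r^jx)\bigr|\,d\mu(x)
=\sum_{j=1}^2\int\bigl|f_j(\varepsilon_{j,r}x)-f_j(x)\bigr|\,d\mu(x).
\]
The right-hand side tends to $0$ because translation is continuous in $L^1(\mu)$. (This holds for continuous functions by compactness, and for all others by density.) Thus $a(n_r)\to1$.
\end{proof}

\begin{remark}[The choice of lattice]
The lattice used in \cite{Sh1} is $\Gamma_0=\langle e_1,\dots,e_4\rangle$. It is contained in $\Gamma$, and $G/G_2\Gamma_0=\R^4/\Z^4$. Lifting the $f_j$ to $G/\Gamma_0$ changes neither $a(n)$ nor the proofs of ergodicity and of Lemma~\ref{orthogonal}. So Theorem~\ref{main} also holds for that lattice.
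\end{remark}

\appendix
\section{Treating all patterns and all degrees}

This appendix is not needed for Theorem~\ref{main}. With more generators, a dimension count can replace the determinant, and the argument then works in every step.

\begin{theorem}\label{general}
For every $s\ge3$ there are an ergodic $s$-step nilsystem $(G/\Gamma,\mu,R_\alpha)$, a measurable function $f\colon G/\Gamma\to S^1$ and a sequence $n_r\to\infty$ such that $\|f^m\|_{U^s}=0$ for all integers $m\ne0$, and
\[
\int\prod_{j=0}^\ell f(\alpha^{k_jn_r}x)^{m_j}\,d\mu(x)\longrightarrow1
\]
for all $\ell$ and all integers $k_j,m_j$ with $\sum_jm_j=\sum_jk_jm_j=0$.
\end{theorem}

Given $\ell\ge2$ and distinct non-zero $k_1,\dots,k_\ell$, take $k_0=0$, $(m_0,m_1,m_2)=(k_1-k_2,k_2,-k_1)$, and $m_j=0$ for $j>2$. We see that Conjecture~\ref{conj} fails for this pattern, and that it still fails if $U^{\ell+1}$ is replaced by $U^s$ for any fixed $s>\ell+1$.

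\begin{proof}
\emph{Step 1: the Lie algebra.} A Lie algebra is \emph{metabelian} if its derived algebra is abelian. Let $\m$ be the free metabelian $s$-step nilpotent Lie algebra over $\Q$ on $e_1,\dots,e_d$. Its layer of degree $s$ has a basis consisting of the brackets $[\cdots[[e_{i_1},e_{i_2}],e_{i_3}],\dots,e_{i_s}]$ with $i_1>i_2\le i_3\le\dots\le i_s$ (see \cite{Ba}). So this layer has dimension at least $\binom ds$.

Put $\omega(\tau)=\sum_{i=1}^d\tau^ie_i$. Let $I\subseteq\m$ be the ideal generated by the coefficients of the $d$ polynomials $\tau\mapsto[\omega(\tau),[\omega(\tau),e_i]]$. There are at most $2d^2$ such coefficients, all in the layer of degree $3$. The degree $s$ part of $I$ is spanned by their successive brackets with $s-3$ generators, so its dimension is at most $2d^{s-1}$. Fix $d$ with $\binom ds>2d^{s-1}$. Then
\[
\g=(\m/I)\otimes\R=V_1\oplus\dots\oplus V_s
\]
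is metabelian, with $V_1=\R^d$ and $V_s\ne0$.

\emph{Step 2: the nilsystem and the function.} Let $G=(\g,*)$, with the Baker--Campbell--Hausdorff product. On $G_2$ this product is again addition. Let $M$ be a common denominator of the coefficients of the product formula up to degree $s$. Let $\Lambda_i\subseteq V_i$ be the lattice spanned by the brackets of $i$ generators, and put $\Gamma=\bigoplus_iM^{1-i}\Lambda_i$. Since $[\Gamma,\Gamma]\subseteq M\Gamma$ for the Lie bracket, $\Gamma$ is a discrete subgroup of $G$. Lemma~\ref{coordinates} holds with the same proof, with $d$ in place of $4$.

Choose a character $\chi$ of the torus $G_2/\Gamma_2$ that is non-trivial on $G_s=V_s$, and define $f$ by \eqref{deff}. Let $\alpha=\omega(t)$ for a Liouville number $t$. Theorem~\ref{facts} and the proof of Lemma~\ref{orthogonal} show that $R_\alpha$ is ergodic and that $\|f^m\|_{U^s}=0$ for $m\ne0$.

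\emph{Step 3: lattice elements.} Let $\gamma\in\Z^d$ be a multiple of some $\omega(\tau)$, and let
\[
C=\{y\in[\g,\g]:[\gamma,y]=0\}.
\]
This is an ideal, because $[\gamma,[w,y]]=[[\gamma,w],y]+[w,[\gamma,y]]=0$ for $y\in C$ and $w\in\g$. By the definition of $I$, it contains every $[\gamma,e_i]$. Hence $\gamma$ is central modulo $C$.

For $x=g\Gamma$ with $g=u*y$, the commutator $c=g^{-1}*\gamma*g*\gamma^{-1}$ therefore lies in $C$, and so commutes with $\gamma$. It follows that $\gamma^k*g=g*c^k*\gamma^k$, and thus $f(\gamma^kx)=f(x)\chi(c)^k$, for every $k\in\Z$. The two conditions on the $m_j$ now give
\[
\prod_{j=0}^\ell f(\gamma^{k_j}x)^{m_j}=1\qquad\text{for every }x.
\]

\emph{Step 4: approximation.} Put $n_r=q_r^d$ and $\gamma_r=n_r\,\omega(p_r/q_r)\in\Z^d$. The group law has degree at most $s$. As in Section~\ref{conclusion}, we get $|\alpha^{k_jn_r}*\gamma_r^{-k_j}|=O(q_r^{ds-r})\to0$ for each $j$. Step~3 and the continuity of translation in $L^1(\mu)$ complete the proof.
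\end{proof}

\end{document}
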